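# Sampling the RSK shape of uniform random mappings and permutations in polylogarithmic time per row

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Robinson–Schensted–Knuth (RSK) correspondence attaches a partition of $n$, called the *shape*, to every mapping from $[n]$ to $[k]$ and to every permutation of $[n]$. For uniform inputs, the shape follows the Schur–Weyl measure and the Plancherel measure, respectively.

We show that its first $r$ rows can be sampled exactly, from fair bits, with $\widetilde O(\min(r,k,\sqrt n))$ expected bit operations. This matches the length of the output up to logarithmic factors, uniformly in $n$, $k$ and $r$. In particular, a Plancherel partition of $n$ can be sampled in time $\widetilde O(\sqrt n)$, and the length of the longest increasing subsequence of a uniform permutation in time polynomial in $\log n$. To our knowledge, all previous exact samplers for these two problems need time $\Omega(n)$.

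As a by-product, we obtain a nearly linear exact sampler for discrete determinantal processes with an integrable kernel.

## 1 Introduction

A statistic of a large random object can sometimes be sampled much faster than the object itself. Following Devroye and Los [13], Carayol and Rotondo [8] showed this for the *profile* of a uniform mapping from $[n]$ to $[k]$, that is, the multiset of its preimage sizes. Their samplers run in time nearly proportional to the output, for all $n$ and $k$. They rely on the fact that the preimage sizes become independent after Poissonization. We obtain the same kind of guarantee for a second classical partition attached to a mapping, whose parts interact strongly even after Poissonization.

**The shape of a mapping.** Let $f\colon[n]\to[k]$. Its shape $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ is defined as follows: $\lambda_1+\dots+\lambda_i$ is the largest size of a union of $i$ sets on each of which $f$ is nondecreasing. Writing "constant" instead of "nondecreasing" would give the sorted preimage sizes. For example, the mapping with values $2,1,2,3,1$ has preimage sizes $(2,2,1)$ and shape $(3,2)$.

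Let $d_\lambda$ be the number of standard tableaux of shape $\lambda$. By the RSK correspondence and the hook-content formula [22, Chapter 7], the shape of a uniform mapping has law

$$\mu_{n,k}(\lambda)=\frac{d_\lambda^2}{n!}\prod_{(i,j)\in\lambda}\Big(1+\frac{j-i}{k}\Big).\tag{1}$$

We allow $k=\infty$. This gives the Plancherel measure, which is the law of the shape of a uniform permutation.

**Objectives of the article.** We want to sample $(\lambda_1,\dots,\lambda_r)$ at a polylogarithmic cost per nonzero row. The size must be exactly $n$, the law must be exactly (1), and no relation between the parameters is assumed.

**Main motivations.** Simulating $\lambda_1$ for a uniform permutation is the Monte Carlo problem considered by Ulam in 1961 [24]. Its limit law was found by Baik, Deift and Johansson [2], and simulation is still used to study finite $n$ [16]. The full shape is the standard model of a random irreducible representation of the symmetric group. For finite $k$, it is also the outcome of weak Schur sampling on the maximally mixed quantum state [20].

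**Framework for the complexity analysis.** We count bit operations on a random-access machine supplied with fair bits. No real arithmetic or special function is assumed to have unit cost. The notation $\widetilde O$ hides a fixed power of $\log(n+k)$, or of $\log n$ when $k=\infty$. The letters $c,C$ denote positive constants, and $\asymp$ means equality up to such constants. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

**Statement of the main results.**

**Theorem 1.** *There is an algorithm which, given $n\ge2$, $k\in\{1,2,\dots,\infty\}$ and $1\le r\le n$, outputs the nonzero terms of $(\lambda_1,\dots,\lambda_r)$, where $\lambda$ has exactly the law $\mu_{n,k}$. Its expected cost is*
$$\widetilde O\big(\min(r,k,\sqrt n)\big),$$
*uniformly in $n$, $k$ and $r$.*

The bound is optimal up to logarithmic factors. Indeed, there are at least $n/\lambda_1$ nonzero rows, and $\lambda_1\le n/k+\widetilde O(\sqrt n)$ with high probability (Lemma 8). For the full Plancherel shape, no other encoding of the output can help. Every partition has probability at most $e^{-c\sqrt n}$ [25], so $\Omega(\sqrt n)$ random bits are necessary.

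The first part of the proof also gives the following result.

**Theorem 2.** *Let $K$ be a real symmetric matrix indexed by $[\nu]$, with $0\le K\le1$ and*

$$K(x,y)=\frac{u(x)v(y)-v(x)u(y)}{x-y}\qquad(x\ne y),\qquad |u|,|v|\le\nu.\tag{2}$$

*Suppose that $u(x)$, $v(x)$ and $K(x,x)$ can be evaluated within $2^{-P}$ in time polynomial in $P$ and $\log\nu$. Then the determinantal process with kernel $K$ can be sampled exactly with $\nu\log^{O(1)}\nu$ expected bit operations.*

**Methods.** After Poissonization, the rows become the particles of a determinantal process with a kernel of the form (2). We reveal the particles one at a time. Three difficulties arise.

1. *Each particle changes the law of all the others.* We compress the kernel and maintain the relevant determinant in a binary tree. We condition softly, giving a small positive weight to each disagreement with the revealed pattern. This controls every matrix inverse, and comparing two values of the weight certifies the error.

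2. *The size must be exactly $n$.* Rejection would cost a factor $\sqrt n$ and would require the entire shape. Instead we compute the conditional probability of size $n$. The key observation is that conditioning outside an interval changes the kernel inside it by a matrix of nearly polylogarithmic rank. Such a change cannot destroy the decay of the characteristic function of the size. Polylogarithmically many conditional moments therefore determine the probability we need.

3. *The particles may be far apart.* We cross empty stretches by polynomial interpolation, using an estimate on Charlier functions that is uniform in all parameters.

**Related work.** The usual exact samplers apply RSK to a random input or grow the diagram one box at a time [17]. Betea et al. [3] extend the RSK approach to Schur processes. For the laws (1), these methods take at least $n$ steps. Clifford and Clifford [9] sample Plancherel shapes with a prescribed first row in polynomial time. We use their Cauchy–Binet approach in a rarely executed subroutine.

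The determinantal descriptions are due to Borodin, Okounkov and Olshanski [6] and to Johansson [19]. Sampling such processes by successive conditioning is standard [14, 18, 21]. Its cubic cost gives about $n^{3/2}$ operations for the Poissonized Plancherel measure. In a related direction, Devroye and Hamdan [12] sample one uniformly chosen GUE eigenvalue in sublinear time.

Several of our tools are known: exponential sums [4], hierarchical computation of determinants [1], compression of fermionic correlation matrices [15], and exact sampling by refining approximations only when needed [10, 11]. De-Poissonization is classically used to obtain asymptotics for $\lambda_1$ [2, 5]. Here we need a version that is conditional on a revealed pattern and has a certified error.

**Plan of the article.** Section 2 develops the general tools and proves Theorem 2. Section 3 applies them to the Poissonized shape. Section 4 imposes the exact size and proves Theorem 1. The analytic estimates are proved in the appendices.

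## 2 Determinantal processes with an integrable kernel

In this section, $\widetilde O$ hides powers of $\log\nu$. We identify functions with diagonal matrices. A determinantal process $X$ with symmetric kernel $0\le K\le1$ satisfies
$$\mathbb E\prod_{x\in X}(1-g(x))=\det(1-gK).$$
Its number of points in any set is distributed as a sum of independent Bernoulli variables [18].

### 2.1 Polynomial ensembles

A *polynomial ensemble* is a random $h$-subset $X$ of $\mathbb Z_{\ge0}$ with law proportional to $\Delta(X)^2\prod_{x\in X}\omega(x)$, where $\Delta$ is the Vandermonde product. It is determinantal, and its kernel is the orthogonal projection onto $\{\sqrt\omega\,q:\deg q<h\}$ [19].

Write $\Sigma X=\sum_{x\in X}x$. For a real matrix $A$, define the seminorm $[A]_t$ by
$$[A]_t^2=\sum_{x,y}|e^{itx}-e^{ity}|^2A(x,y)^2.$$
Note that $[A]_t\le2\|A\|_F$.

**Lemma 3.** *A polynomial ensemble satisfies $|\mathbb Ee^{it\Sigma X}|\le\exp(-[K]_t^2/4)$. If $\omega$ is supported in an interval $J$, then also*
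$$\mathbb Ee^{t(\Sigma X-\mathbb E\Sigma X)}\le e^{t^2|J|^2/2}\qquad(t\in\mathbb R).$$

*Proof.* Write $K=YY^T$, where $Y$ has $h$ orthonormal columns, and let $U=e^{itx}$. Then
$$|\mathbb Ee^{it\Sigma X}|^2=\det(Y^TU^*KUY)\le\exp\big(\operatorname{tr}(KU^*KU)-h\big)=\exp(-[K]_t^2/2).$$
The variance of $\Sigma X$ is $\|(1-K)xK\|_F^2$. This matrix has rank at most one, because multiplication by $x$ raises degrees by one. Its norm is at most $|J|$, because $x$ can be replaced by $x-\min J$. The same bound holds for each weight $\omega(x)e^{tx}$. Thus the second derivative of $\log\mathbb Ee^{t\Sigma X}$ is at most $|J|^2$. ∎

### 2.2 Soft conditioning

Let $R$ be a finite set of sites and let $\xi\subseteq R$. Define
$$Z_\eta(\xi)=\mathbb E\,\eta^{|(X\cap R)\triangle\xi|},\qquad\text{so that}\qquad Z_0(\xi)=\Pr(X\cap R=\xi).$$
For $0<\eta\le1/2$, let $Q_\eta$ be the law of $X$ reweighted by $\eta^{|(X\cap R)\triangle\xi|}$. Set $g=1-\eta$ on $R\setminus\xi$, $g=1-1/\eta$ on $\xi$, and $g=0$ elsewhere. Then
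$$Z_\eta(\xi)=\eta^{|\xi|}\det(1-gK).$$
We write $T=(1-gK)^{-1}g$.

Fix $\varepsilon>0$ with $\varepsilon(|R|+4)\le1$. Call $\xi$ *regular* if $Z_\varepsilon(\xi)\le2Z_0(\xi)$.

**Lemma 4.**

(a) *If $Z_{2\varepsilon}\le\frac32Z_\varepsilon$, then $\xi$ is regular. The random pattern $\xi=X\cap R$ satisfies $Z_{2\varepsilon}\le\frac54Z_\varepsilon$ with probability $1-O(\varepsilon|R|)$.*

(b) *If $\xi$ is regular and $\eta\le\varepsilon$, then $Z_0\le Z_\eta\le(1+\eta/\varepsilon)Z_0$. In particular, $Q_\eta$ is within $\eta/\varepsilon$ in total variation of the law conditioned on $X\cap R=\xi$.*

(c) *For every $\xi$, we have $\|T\|\le1/\eta$. If $K$ is perturbed by at most $\eta/2$ in norm, then $\|T\|\le2/\eta$.*

(d) *If $X$ is a polynomial ensemble, so is $Q_\eta$. On sites outside $R$, its kernel $K^\eta$ equals $K+KTK$.*

*Proof.* The polynomial $\eta\mapsto Z_\eta$ has nonnegative coefficients, so it is convex. This gives (b). It also gives $Z_\varepsilon-Z_0\le Z_{2\varepsilon}-Z_\varepsilon$, and hence the first claim of (a). Since $\sum_\xi Z_\eta(\xi)=(1+\eta)^{|R|}$, the nonnegative variable $Z_{2\varepsilon}/Z_0-1$ has mean at most $(1+2\varepsilon)^{|R|}-1$. Markov's inequality completes (a).

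The matrix $T$ is supported on $R\times R$, where it is the inverse of $A=g^{-1}-K_{RR}$. The block of $A$ on $R\setminus\xi$ is at least $\eta$, and its block on $\xi$ is at most $-\eta$. Let $\sigma$ equal $1$ on the first set and $-1$ on the second. The cross terms cancel in $\langle\sigma f,Af\rangle$, so this quantity is at least $\eta\|f\|^2$. The least singular value of $A$ is therefore at least $\eta$, which proves (c).

Finally, $Q_\eta$ has weight $(1-g)\omega$. The projection onto the range of $\sqrt{1-g}\,K$ is $\sqrt{1-g}\,K(1-gK)^{-1}\sqrt{1-g}$, and $K(1-gK)^{-1}=K+KTK$. ∎

The *regularity test* computes $Z_{2\varepsilon}/Z_\varepsilon$ within one percent and accepts if the result is at most $11/8$. By (a), it accepts only regular patterns, and it rejects the true pattern with probability $O(\varepsilon|R|)$.

### 2.3 Maintaining a determinant

For each $P\ge1$ there are $O(P^2)$ explicit pairs of positive numbers $(c_i,t_i)$, with $c_i=O(1)$, such that

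$$\Big|\frac1q-\sum_ic_ie^{-t_iq}\Big|\le2^{-P}\qquad(q\ge1).\tag{3}$$

To obtain them, apply the trapezoidal rule with step $c/P$ to $1/q=\int_{\mathbb R}\exp(y-qe^y)\,dy$, as in [4]. On each horizontal line with $|\operatorname{Im}y|\le\pi/3$, the integrand has $L^1$ norm at most 2. The error is therefore $O(e^{-2\pi^2P/(3c)})$ [23, Theorem 5.1]. Then discard the terms outside $-CP\le y\le\log(CP)$.

Let $V$ be an interval of at most $\nu$ sites, cut into $\mathcal C$ intervals called *cells*. Given $D$, the *nodes* of a cell $I$ are its last $\min(D,|I|)$ sites. Let $\Pi$ be the block diagonal matrix that extends values at the nodes to $V$ by Lagrange interpolation in each cell. Its norm is $\nu^{O(D)}$.

A kernel of the form (2) is *compressible* on these cells if the following hold for every $P=\widetilde O(1)$.

- For some $D=\widetilde O(1)$, we have $\|K_{VV}-\Pi K_{\rm nodes}\Pi^T\|\le2^{-P}$.
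- For any $D=\widetilde O(1)$, the values $u(x),v(x),K(x,x)$ at all nodes can be computed within $2^{-P}$ in total time $\widetilde O(\mathcal C)$.

For cells consisting of one site, the first condition is automatic.

**Proposition 5.** *Let $K$ be compressible, and let $P$ and $\log(1/\eta)$ be $\widetilde O(1)$. After preprocessing in time $\widetilde O(\mathcal C)$, one can maintain $Z_\eta(\xi)$ with relative error $2^{-P}$ at cost $\widetilde O(1)$ per update. An update adds to $R$, or removes from $R$, an interval within one cell that is entirely empty or entirely occupied.*

*Proof.* In $K_{\rm nodes}$, replace $1/(x-y)$ by the sum (3) for $x>y$, and extend by symmetry. Call the result $\widehat K$ and set $\widetilde K=\Pi\widehat K\Pi^T$. Choosing first $D$ and then the precision in (3), we can make $\|\widetilde K-K_{VV}\|\le2^{-P'}$ for any $P'=\widetilde O(1)$. By Lemma 4(c),
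$$\frac{\det(1-g\widetilde K)}{\det(1-gK)}=\det\big(1-T(\widetilde K-K_{VV})\big)=1+O(\nu2^{-P'}/\eta).$$
So it suffices to work with $\widetilde K$.

Let $I=[\alpha,\beta)$ be a union of cells. Let $F_I$ be the matrix whose columns are the interpolants on $I$ of the functions
$$f(x)e^{-t_i(x-\alpha)},\qquad f(x)e^{-t_i(\beta-x)},\qquad f\in\{u,v\}.$$
It has $\widetilde O(1)$ columns. Define
$$d_I=\det(1-g\widetilde K_{II}),\qquad T_I=(1-g\widetilde K_{II})^{-1}g,\qquad S_I=F_I^TT_IF_I.$$
We store $(d_I,S_I)$ at each vertex of a balanced binary tree whose leaves are the cells.

Suppose $I$ is the union of adjacent intervals $I_1,I_2$, and put $F=F_{I_1}\oplus F_{I_2}$. Each exponential factors at their common boundary. Hence
$$\widetilde K_{II}=(\widetilde K_{I_1I_1}\oplus\widetilde K_{I_2I_2})+FHF^T,\qquad F_I=FE,$$
for explicit matrices $H,E$ of dimension $\widetilde O(1)$ with bounded entries. With $S=S_{I_1}\oplus S_{I_2}$, the Sylvester and Woodbury identities give

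$$d_I=d_{I_1}d_{I_2}\det(1-SH),\qquad S_I=E^T(1-SH)^{-1}SE.\tag{4}$$

At a leaf, put $G=\Pi_I^Tg\Pi_I$. The same identities give $d_I=\det(1-G\widehat K_{II})$ and $\Pi_I^TT_I\Pi_I=(1-G\widehat K_{II})^{-1}G$, from which $S_I$ follows. An update changes the entries of $G$ by sums of polynomials over an interval. We compute these sums exactly, and then recompute the path to the root.

It remains to bound the working precision. We have
$$(1-SH)^{-1}=1+F^TT_IFH,$$
and a similar identity at the leaves. Also $\|T_I\|\le2/\eta$ by Lemma 4(c). Thus all the small matrices, and all the inverses used, have norm $2^{\widetilde O(1)}$. Each level of the tree multiplies errors by at most $2^{\widetilde O(1)}$, where errors are absolute for $S_I$ and relative for $d_I$. We store $d_I$ in floating point. There are $O(\log\nu)$ levels, so $\widetilde O(1)$ bits suffice. The stored values depend only on the current pattern, so errors do not accumulate across updates. ∎

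### 2.4 From estimates to exact samples

Consider any random subset of a list of $S$ sites, with the list cut into consecutive blocks. A *record* is an event specifying the pattern on an initial segment of the list.

An *estimator of accuracy $\gamma$* is a deterministic procedure that, given a record $A$, either refuses or returns a positive number within a factor $1\pm\gamma$ of $\Pr(A)$. On each initial segment, it must refuse the true record with probability at most $\gamma$. We take $\gamma\le1/100$.

Suppose that $h$ sites remain in the current block after $A$. For $0\le j\le h$, let $A_j$ be $A$ followed by $j$ empty sites. For $j<h$, let $A_j^+$ be $A_j$ followed by an occupied site. Put $q_j=\Pr(A_j)/\Pr(A)$ and $q_{h+1}=0$.

**Algorithm 1 (one stage).**

1. Draw the first $\lceil\log_2(1/\gamma)\rceil$ bits of a uniform $U\in[0,1]$.
2. Use binary search on the estimates of the $q_j$ to look for $j$ with $q_{j+1}\le U<q_j$. Treat a refusal as the value zero.
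3. Check both inequalities with margin $10\gamma$, using only estimates that were not refused. If $j<h$, obtain $q_{j+1}$ as $q_j-\Pr(A_j^+)/\Pr(A)$.
4. If the check succeeds, replace $A$ by $A_j^+$, or by $A_h$ when $j=h$. Otherwise enter *slow mode*: finish this stage with the same $U$, and perform all later stages, using the true probabilities.

**Lemma 6.** *Repeating Algorithm 1 gives an exact sample. Slow mode is entered with probability $O(S^2\gamma)$. Before that, each stage makes $O(\log S)$ calls to the estimator, and either finds a particle or completes a block.*

*Proof.* The total error in each checked inequality is at most $7\gamma$. A successful check therefore gives the same $j$ as exact inversion, and so does slow mode.

Consider the run of exact inversion with the same uniforms. With probability $1-O(S^2\gamma)$, none of its records is refused, and each $U$ is more than $20\gamma$ away from every threshold of its stage. Let $j_*$ be the correct index at some stage. For $j\le j_*$, the record $A_j$ is true, so it is estimated and compared correctly. For $j>j_*$, both an estimate and a refusal give the correct comparison. The search therefore finds $j_*$. The check involves only true records, and succeeds. ∎

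*Proof of Theorem 2.* Use cells and blocks of one site, and let $\varepsilon=\nu^{-B}$. The estimator runs the regularity test and, if it passes, returns $Z_{\varepsilon^2}$. By Lemma 4 and Proposition 5, it has accuracy $O(\nu\varepsilon)$ and cost $\widetilde O(1)$.

In slow mode, evaluate the pattern probabilities $|\det(K_{RR}-1_{R\setminus\xi})|$ with increasing precision. A comparison needs $O(1+\log(1/\Pr(A))+\log(1/|U-q_j|))$ bits of absolute precision. There are $2^\nu$ configurations, so every fixed moment of this quantity is polynomial in $\nu$. By Cauchy–Schwarz, slow mode contributes $O(1)$ to the expected cost when the constant $B$ is large. ∎

## 3 The Poissonized shape

From now on $k$ is finite and $\nu=n+k$. Permutations are treated at the end of Section 4. We may assume that $\nu$ exceeds a large constant.

### 3.1 The Charlier ensemble

Encode $\lambda$ by the set $X=\{\lambda_i+k-i:1\le i\le k\}$. Its size is $N=|\lambda|=\Sigma X-\binom k2$. Let $\mathbb P_\theta$ be the law obtained when $N$ is Poisson with mean $\theta$ and $\lambda$ then has law $\mu_{N,k}$. We only use $\theta\in[n,n+1]$. Writing $\mu=\mu_{n,k}$, we have

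$$\mu=\mathbb P_\theta(\,\cdot\mid N=n)\le C\sqrt n\;\mathbb P_\theta.\tag{5}$$

Put $a=\theta/k$, $b=\sqrt a$, $s=\sqrt k$, and $\pi_x(a)=e^{-a}a^x/\Gamma(x+1)$. Under $\mathbb P_\theta$, the set $X$ is the polynomial ensemble with $k$ points and weight $\pi_x(a)$ [19]. Its kernel is $K(x,y)=\sum_{j<k}\varphi_j(x)\varphi_j(y)$, where the orthonormal Charlier functions $\varphi_j$ are defined by

$$\sum_{j\ge0}\varphi_j(x)\frac{\alpha^j}{\sqrt{j!}}=\frac{e^{-a/2-b\alpha}(b+\alpha)^x}{\sqrt{x!}}.\tag{6}$$

Comparing coefficients gives

$$\begin{aligned}
\sqrt{x+1}\,\varphi_j(x+1)&=b\varphi_j(x)+\sqrt j\,\varphi_{j-1}(x),\\
\sqrt{x+1}\,\varphi_j(x)&=b\varphi_j(x+1)+\sqrt{j+1}\,\varphi_{j+1}(x+1),\\
x\varphi_j&=b\sqrt{j+1}\,\varphi_{j+1}+(a+j)\varphi_j+b\sqrt j\,\varphi_{j-1}.
\end{aligned}\tag{7}$$

The last relation yields the Christoffel–Darboux formula, which is (2) with $u=\theta^{1/4}\varphi_k$ and $v=\theta^{1/4}\varphi_{k-1}$.

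Three quantities describe the geometry:
$$\rho=1+\frac bs,\qquad m=\frac{\sqrt\theta}{\rho}\asymp\min(k,\sqrt n),\qquad x_+=(b+s)^2=k\rho^2.$$
Informally, about $m$ particles fluctuate, their spacing in the bulk is about $\rho$, and the last one is near $x_+$. Note that $1/2\le m\le k$.

All sets of sites below are defined at $\theta=n$. Varying $\theta$ in $[n,n+1]$ changes $x_+$ by at most 2 and changes $\rho,m$ by bounded factors, which affects none of the estimates.

### 3.2 The window and its cells

Let $p$ satisfy $\log_2\nu\le p=\widetilde O(1)$. It will be fixed in Section 4. For a large absolute constant $C_0$, define the *window* $W=[w_-,w_+)$ by
$$w_+=\lceil x_++C_0p\rho m^{1/3}\rceil,\qquad w_-=\max\big(0,\lfloor x_+-C_0\sqrt n\,(1+p/\sqrt m)\rfloor\big).$$
Then $|W|=O(p\sqrt n)$, so $|W|\le\nu$. If $m\ge p^2$, then $|W|=O(\sqrt n)$ with an absolute constant.

Let $\mathcal F$ be the event that the sites outside $W$ are in their typical state. This means that the sites to the right are empty, while those to the left are occupied if $k\ge\sqrt n$ and empty otherwise. A site violating this rule is a *defect*.

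Set $r_1=\max(4r,p^2)$. We choose an interval $V\subseteq W$ and a cell length $\ell$ as follows. The absolute constant $c_0$ is small, and $C_1$ is large.

- *Edge regime, $r_1\le c_0m$.* Put $\kappa=(r_1/m)^{1/3}$, $L=\kappa^2\sqrt n$, $V=W\cap[x_+-29L,\infty)$ and $\ell=\lceil\rho/\kappa\rceil$.
- *Full regime, $r_1>c_0m$.* Put $\kappa=1$, $L=\sqrt n$ and $V=W$. Take $\ell=\lceil\rho\rceil$ if $\rho\ge C_1p$, and $\ell=1$ otherwise.

Cut $V$ into cells of length $\ell$, the leftmost possibly shorter. In the edge regime, $L=\rho m^{1/3}r_1^{2/3}$. Hence $w_+\le x_++L$, and there are $O(r_1)$ cells. In the full regime there are $O(p^2m)$ cells. In both cases
$$\mathcal C=\widetilde O(\min(r,m)).$$

We need the following three facts, proved in the appendices.

**Proposition 7.** *For rational $\theta\in[n,n+1]$ with $\widetilde O(1)$ bits, $K$ is compressible on these cells.*

**Lemma 8.** *Under $\mathbb P_\theta$, the expected number of defects is at most $2^{-p}$. In the edge regime, $\mathbb P_n(|X\cap V|<r)\le e^{-cp^2}$.*

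**Lemma 9.** *Let $\theta=n$ and $x_*=\lfloor a+k\rfloor$. Let $I\subseteq[x_*-\sqrt n,x_*)$ be an interval with $|I|\ge C\rho$. Then*
$$[K_{II}]_t^2\ge c\,|I|\min(|t|,1/\rho)\qquad\text{for }4/|I|\le|t|\le\pi.$$

## 4 Shapes of exact size

We reveal $W$ from its right end down to $x_*$, and then from its left end up to $x_*-1$. The unrevealed set $J=W\setminus R$ is always an interval. If $m\ge p^2$, this order guarantees

$$|J\cap[x_*-\sqrt n,x_*)|\ge c|J|.\tag{8}$$

The blocks of Section 2.4 are the cells, split at $x_*$ if necessary. In the edge regime, $V$ lies to the right of $x_*$, and we enter slow mode if $V$ is exhausted before $r$ particles have been found.

Fix a large constant $B$ and let $\varepsilon=\nu^{-B}$. Choose, in this order,
$$\Lambda=C\log^2\nu,\qquad M=\lceil C\Lambda^2\rceil,\qquad\tau=\nu^{-CM},\qquad p=\lceil CM^2\log\nu\rceil,$$
where each integer constant is large in terms of $B$ and the preceding ones.

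**Proposition 10.** *For records with $R\subseteq V$, the law $\mu(\,\cdot\mid\mathcal F)$ has an estimator of accuracy $\nu^2\sqrt\varepsilon$. Preprocessing costs $\widetilde O(\mathcal C)$, and each update or estimate costs $\widetilde O(1)$.*

We prove this in Sections 4.1–4.3.

### 4.1 Reduction to the conditional law of the size

Let $A=\mathcal F\cap\{X\cap R=\xi\}$. Then

$$\mu(A)=\frac{\mathbb P_n(A)\,q(A)}{\pi_n(n)},\qquad q(A)=\mathbb P_n(N=n\mid A).\tag{9}$$

We maintain the structure of Proposition 5 for each $\theta_j=n(1+j\tau)$, $0\le j\le M$, and each $\eta\in\{2\varepsilon,\varepsilon,\varepsilon^2,2^{-p}\}$. We refuse unless the regularity test passes at every $\theta_j$. By (5), the true pattern is refused here with $\mu$-probability $O(M\nu^{3/2}\varepsilon)$.

Suppose that the tests pass, and fix $\theta=\theta_j$. For $x\notin W$, Lemma 4(c,d) and $K^2=K$ give
$$|K^\varepsilon(x,x)-K(x,x)|\le\varepsilon^{-1}\sum_{y\ne x}K(x,y)^2=\varepsilon^{-1}K(x,x)\big(1-K(x,x)\big).$$
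Lemma 8 then gives $Q_\varepsilon(\mathcal F^c)=O(2^{-p}/\varepsilon)$. By regularity, the law conditioned on $X\cap R=\xi$ is at most $2Q_\varepsilon$. Together with Lemma 4(b), this shows that

$$\mathbb P_{\theta}(A)=Z_{2^{-p}}(\xi)\big(1+O(2^{-p}/\varepsilon)\big),\tag{10}$$

and that $\mathbb P_\theta(\,\cdot\mid A)$ is within $O(\varepsilon)$ of $Q_{\varepsilon^2}$ in total variation.

We will compute $q(A)$ within $O(\varepsilon)$ and refuse if the result is below $\sqrt\varepsilon$. By (9), the patterns on a given $R$ with $q(A)\le2\sqrt\varepsilon$ have total $\mu$-probability $O(\sqrt{n\varepsilon})$. When we do not refuse, (9) gives $\mu(A)$ with relative error $O(\sqrt\varepsilon)$. Since $\mu(\mathcal F^c)\le\varepsilon$, this proves Proposition 10 once $q(A)$ has been computed.

### 4.2 The case of a long interval: $m\ge p^2$ and $|J|\ge\Lambda\rho$

Put $t_0=\Lambda/|J|\le1/\rho$.

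**Lemma 11.** *For $t_0\le|t|\le\pi$, we have $|\mathbb E_n[e^{itN}\mid A]|=O(\varepsilon)$.*

*Proof.* Let $\eta=\varepsilon^2$ and
$$E=K^\eta_{JJ}-K_{JJ}=K_{JR}TK_{RJ}.$$
As a difference of two matrices between 0 and 1, $E$ has norm at most 1.

The set $R$ consists of at most two intervals, one on each side of $J$. By (2) and (3), $K_{JR}$ can be approximated within any fixed negative power of $\nu$ by a matrix of rank $O(\log^2\nu)$. Since $\|T\|\le\nu^{2B}$, the matrix $E$ is within Frobenius distance 1 of a matrix of rank $d=O(\log^2\nu)$. Its first $d$ singular values are at most 1, and the squares of the others sum to at most 1. Thus $\|E\|_F^2\le d+1$.

By (8) and Lemma 9, $[K_{JJ}]_t^2\ge c\Lambda$. Consequently
$$[K^\eta]_t\ge[K_{JJ}]_t-2\|E\|_F\ge\sqrt{c\Lambda}-2\sqrt{d+1}\ge2\sqrt{\log(1/\varepsilon)},$$
by the choice of $\Lambda$. Lemma 3 bounds the characteristic function under $Q_\eta$ by $\varepsilon$. Passing to $\mathbb P_n(\,\cdot\mid A)$ adds $O(\varepsilon)$. ∎

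Fourier inversion now gives

$$q(A)=\frac1{2\pi}\int_{-t_0}^{t_0}\mathbb E_n[e^{it(N-n)}\mid A]\,dt+O(\varepsilon).\tag{11}$$

**Computing the moments.** Changing the Poisson parameter tilts the size, so
$$\chi(y):=\mathbb E_n[(1+y)^N\mid A]=e^{ny}\,\frac{\mathbb P_{n(1+y)}(A)}{\mathbb P_n(A)}.$$
On $A$ we have $N\le kw_+\le\nu^3$. Hence $0\le\chi^{(j)}\le2\nu^{3j}$ on $[0,M\tau]$. By (10), we know $\chi(0),\chi(\tau),\dots,\chi(M\tau)$ within $O(2^{-p}/\varepsilon)$.

For $j\le M$, the $j$-th finite difference divided by $\tau^j$ therefore gives the factorial moment $\chi^{(j)}(0)$ with error
$$O\big(j\tau\nu^{3j+3}+(2/\tau)^j2^{-p}/\varepsilon\big).$$
The first $M$ moments of $N-n$ are linear combinations of these factorial moments, with coefficients of size $\nu^{O(M)}$. By the choice of $\tau$ and then of $p$, we obtain them within $\varepsilon/M$.

**Computing the integral.** Given $A$, the configuration outside $J$ is fixed and $X\cap J$ is a polynomial ensemble on $J$. So the second bound of Lemma 3 applies to $N$.

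If the computed mean of $N-n$ exceeds $\Lambda|J|+1$ in absolute value, then $q(A)\le e^{-\Lambda^2/2}\le\varepsilon$, and we return zero. Otherwise $Y=t_0(N-n)$ has conditional mean at most $2\Lambda^2$ in absolute value, and
$$\frac{\mathbb E_n[|Y|^M\mid A]}{M!}\le2^{-M}\,\mathbb E_n[e^{2|Y|}\mid A]\le2^{1-M}e^{6\Lambda^2}\le\varepsilon.$$
We may thus replace the exponential in (11) by its Taylor polynomial of degree $M-1$ and integrate term by term. This gives $q(A)$ within $O(\varepsilon)$ in time $\widetilde O(1)$.

### 4.3 The case of a short interval: $m<p^2$ or $|J|<\Lambda\rho$

This case does not occur in the edge regime, where $m\ge p^2$ and $|J|\ge m\rho-1$. So $V=W$, and $J$ meets only $\widetilde O(1)$ cells. These cells may still contain many sites.

Take $\theta=n$ and $\eta=\varepsilon^2$. On $A$, the condition $N=n$ reads $\Sigma(X\cap J)=n'$ for an integer $n'$ that is easily maintained. Put $g_z(x)=g(x)+(1-z^x)1_J(x)$. Up to $O(\varepsilon)$, the number $q(A)$ is the coefficient of $z^{n'}$ in

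$$\mathbb E_{Q_\eta}z^{\Sigma(X\cap J)}=\frac{\det(1-g_zK)}{\det(1-gK)}=\det\big(1+(z^x-1)(K+KTK)_{JJ}\big).\tag{12}$$

The case $J=\emptyset$ is immediate, so assume $J\ne\emptyset$.

**Replacing $K$ by $\widetilde K$.** Let $|z|=1$ and $U=z^x$. For a real symmetric matrix $G$ indexed by $J$, put $f(G)=\det(1+(U-1)G)$. Using complex square roots where needed,
$$f(G)=\det\big(Y^T(1\oplus U)Y\big),\qquad Y=\begin{pmatrix}\sqrt{1-G}\\ \sqrt G\end{pmatrix}.$$
If the spectrum of $G$ is within $1/|J|$ of $[0,1]$, then $\|Y\|^2\le1+2/|J|$, so $|f(G)|\le e^2$.

Now let $0\le G\le1$, and let $E$ be real symmetric with $\|E\|\le1/|J|$. The polynomial $y\mapsto f(G+yE)$ has degree at most $|J|$ and is bounded by $e^2$ for real $|y|\le1/(|J|\|E\|)$. Markov's inequality for derivatives of polynomials gives
$$|f(G+E)-f(G)|\le e^2|J|^3\|E\|.$$
Replacing $K$ by $\widetilde K$ changes $(K+KTK)_{JJ}$ by $O(\|\widetilde K-K_{VV}\|/\eta^2)$. With enough precision in Proposition 5, the polynomial (12) therefore changes by at most $\varepsilon$ on the unit circle. So does each of its coefficients.

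**Extracting the coefficient.** Let $I_2$ be the union of the cells meeting $J$, and let $I_1,I_3$ be the parts of $V$ on either side. We obtain $(d_{I_1},S_{I_1})$ and $(d_{I_3},S_{I_3})$ from the tree by $O(\log\nu)$ merges. Use the identity behind (4) with $F=F_{I_1}\oplus\Pi_{I_2}\oplus F_{I_3}$, and include $\widehat K_{I_2I_2}$ in $H$. This gives
$$\det(1-g_z\widetilde K)=d_{I_1}d_{I_3}\det\Big(1-\big(S_{I_1}\oplus\Pi_{I_2}^Tg_z\Pi_{I_2}\oplus S_{I_3}\big)H\Big).$$
The last determinant has dimension $\widetilde O(1)$.

Its entries depend on $z$ through sums of a polynomial times $z^x$. Write $w=1/(1-z)$, and let $\nabla$ be the forward difference. For a polynomial $\phi$,
$$\sum_{\alpha\le x<\beta}\phi(x)z^x=\sum_{j\le\deg\phi}\big(z^\alpha\nabla^j\phi(\alpha)-z^\beta\nabla^j\phi(\beta)\big)\,w(w-1)^j.$$
The cell boundaries inside $J$ have the form $x_1+j\ell$ with $0\le j\le\widetilde O(1)$. The determinant is therefore a polynomial of degree $\widetilde O(1)$ in the five quantities
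$$w,\qquad z^{\min J},\qquad z^{1+\max J},\qquad z^{x_1},\qquad z^\ell.$$
We treat them as independent variables and expand by evaluation and interpolation. Each monomial then has the form $z^e(1-z)^{-j}$ with $j=\widetilde O(1)$. Its coefficient of $z^{n'}$ is a binomial coefficient with $\widetilde O(1)$ bits.

The factor $d_{I_1}d_{I_3}$ cancels in (12). The remaining denominator has absolute value at least $2^{-\widetilde O(1)}$, by the inverse bound in Proposition 5. Rounding errors are thus multiplied by at most $2^{\widetilde O(1)}$, and the whole computation costs $\widetilde O(1)$. This completes the proof of Proposition 10. ∎

### 4.4 The complete sampler

*Proof of Theorem 1.* We first describe slow mode, following [9]. Let $h=\min(k,n)$ and $y_i=\lambda_i+h-i\in[0,n+h)$. Since $d_\lambda=n!\,\Delta(y)/\prod y_i!$, the law (1) is proportional to $\Delta(y)^2\prod\omega(y_i)$ on the set where $\sum y_i=n+\binom h2$. Here
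$$\omega(y)=\frac{(k-h+1)(k-h+2)\cdots(k-h+y)}{y!^2},$$
with numerator 1 when $k=\infty$. Given a pattern on any set of sites, put $\zeta_y=0$ on forbidden sites, $\zeta_y=\zeta$ on required sites, and $\zeta_y=1$ elsewhere. By Cauchy–Binet, the weight of the pattern is one coefficient of the bivariate polynomial
$$\det\Big(\sum_y\omega(y)\,y^{i+j}z^y\zeta_y\Big)_{0\le i,j<h}.$$
All pattern probabilities can thus be computed as exact rationals in time polynomial in $n$ and $\log k$.

*Finite $k$.* We first decide whether $\mathcal F$ holds, by comparing a uniform variable with $\mu(\mathcal F)\ge1-\varepsilon$. With probability $1-O(\varepsilon)$, its first $O(\log\nu)$ bits show that it does. Otherwise we make this decision, and sample the whole shape given its outcome, with exact rationals.

In the first case we run Algorithm 1 with the estimator of Proposition 10. In the edge regime we stop after $r$ particles. In the full regime we reveal all of $W$. If $x_1>x_2>\cdots$ are the particles found, the rows are $\lambda_i=x_i-k+i$. Any particles to the left of $W$ correspond to zero rows.

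The output is exact by Lemma 6. At most $r$ particles are found in the edge regime, and at most $\min(k,|W|)=\widetilde O(m)$ in the full regime. There are therefore $\widetilde O(\min(r,m))$ stages, each of cost $\widetilde O(1)$.

By Lemmas 6 and 8 and by (5), slow mode has probability $O(\nu^4\sqrt\varepsilon)$. When it starts, the unread random bits are still independent and fair. Its conditional expected cost is thus $O(\nu^C)$, with an exponent independent of $B$. For large $B$ its contribution is $O(1)$.

*The case $k=\infty$.* Use the sites and the estimator for $k'=n^{B+2}$. By (1),
$$\mu_{n,k'}(\lambda)=\mu_{n,\infty}(\lambda)\big(1+O(n^{-B})\big)$$
for every partition $\lambda$ of $n$. The same procedure is therefore an estimator for $\mu_{n,\infty}(\,\cdot\mid\mathcal F)$, of accuracy $O(n^{-B})$ when $B$ is large. Slow mode uses the exact Plancherel weights. Since $|W|=\widetilde O(\sqrt n)$, it has probability $O(n^{2-B})$ and costs $O(n^C)$, with an exponent independent of $B$. The theorem follows. ∎

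## 5 Conclusion

The RSK shape of a uniform mapping or permutation can be sampled exactly at a polylogarithmic cost per row, over the whole parameter space. The power of the logarithm in our proof is large, and we make no claim of practical efficiency.

Two extensions seem natural. One is to sample an arbitrary set of $r$ rows, rather than the first $r$, in time $\widetilde O(r)$. The other is to treat further Schur measures, such as those of last-passage percolation. Section 2 does not depend on the Charlier weight, so for other polynomial ensembles the main task is to prove analogues of the three statements of Section 3.2.

## A Uniform estimates for the Charlier ensemble

### A.1 A bound in the complex plane

For $\varrho>0$, Cauchy's formula applied to (6) shows that $\varphi_j(x)$ is the value at $z=x$ of

$$\Phi_j(z)=\frac{\sqrt{j!}}{2\pi}\int_{-\pi}^{\pi}\frac{e^{-a/2-b\alpha}\beta^z}{\Gamma(z+1)^{1/2}\,\alpha^{j}}\,d\vartheta,\qquad\alpha=\varrho e^{i\vartheta},\quad\beta=b+\alpha.\tag{13}$$

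We use the principal branch of $\beta^z$, so $\Phi_j$ is holomorphic for $\operatorname{Re}z>0$. For $j=0$ we may take $\varrho=0$.

Let $z=x+iy$ and $\psi=\arg\beta$. The squared modulus of the integrand, including the factor $\sqrt{j!}$, is

$$\frac{\pi_x(|\beta|^2)}{\pi_j(\varrho^2)}\;e^{-2y\psi}\;\frac{\Gamma(x+1)}{|\Gamma(z+1)|}.\tag{14}$$

The product formula for $\Gamma$ bounds the last factor by $e^{y^2/(2x)}$. Since $\pi_x\le1$ for real $x\ge0$, we also have

$$\pi_x(q)\le\exp\big((e^t-1)q-tx\big)\qquad(t\in\mathbb R).\tag{15}$$

**Lemma A.1.** *Let $0<\delta\le2$ and $\sigma=se^{-\delta}$, and take $\varrho=\min(\sqrt j,\sigma)$ in (13). There is $t\asymp\delta/\rho$ such that, for all $j\le k$ and $x>0$,*
$$|\Phi_j(x+iy)|^2\le C\sqrt k\,\exp\Big(Cm\delta^3-t(x-x_+)+\frac{Cy^2}{\delta m\rho^2}+\frac{y^2}{2x}\Big).$$

*Proof.* The sequence $\pi_j(j)$ decreases, and $\pi_j(\sigma^2)$ decreases for $j\ge\sigma^2$. Hence
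$$\pi_j(\varrho^2)\ge\pi_k(\sigma^2)\ge\frac c{\sqrt k}\exp\big(s^2-\sigma^2-2s^2\log(s/\sigma)\big).$$
Use (15) with $t=2\log\frac{b+s}{b+\sigma}\asymp\delta/\rho$. The first factor of (14) is then at most
$$C\sqrt k\,\exp\Big(E_0-t(x-x_+)-t\big((b+\sigma)^2-|\beta|^2\big)\Big),$$
where
$$\begin{aligned}E_0&=2s^2\log\frac s\sigma-s^2+\sigma^2+(b+s)^2-(b+\sigma)^2-tx_+\\&=2\int_\sigma^s\frac{b\,(s-q)^2}{q(b+q)}\,dq\le Cm\delta^3.\end{aligned}$$

We claim that $|\beta-b|\le\sigma$ implies
$$b+\sigma-|\beta|\ge\frac{b(b+\sigma)}{12\sigma}(1-\cos\psi).$$
If $|\beta|\ge(b+\sigma)/2$, this follows from
$$2b|\beta|(1-\cos\psi)\le\sigma^2-(|\beta|-b)^2\le2\sigma(b+\sigma-|\beta|).$$
Otherwise $b<3\sigma$ and $b+\sigma-|\beta|\ge(b+\sigma)/2$, which also suffices.

The claim gives $t((b+\sigma)^2-|\beta|^2)\ge c\delta m\rho^2\psi^2$. Maximizing $-2y\psi-c\delta m\rho^2\psi^2$ over $\psi$ finishes the proof. ∎

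Taking $\delta=m^{-1/3}$ and $y=0$ gives

$$K(x,x)\le Ck^{3/2}\exp\Big(-c\,\frac{x-x_+}{\rho m^{1/3}}\Big)\qquad(x\ge x_+).\tag{16}$$

### A.2 Proof of Lemma 8

The defects to the right of $W$ are controlled by (16). On the left there are two cases.

Suppose $k\ge\sqrt n$. Site $k-i$ can be empty only if $\lambda_i>0$, which requires a strictly decreasing subsequence of length $i$. This has probability at most
$$\frac1{i!}\,\mathbb E_\theta\binom Ni=\frac{\theta^i}{i!^2}\le4^{-i}\qquad(i\ge6\sqrt\theta).$$
Since $x_+-k=O(\sqrt n)$, every site to the left of $W$ has $i\ge6\sqrt\theta+p$.

Suppose $k<\sqrt n$, and put $x_-=(b-s)^2=x_+-4\sqrt\theta$. Take $\varrho=\sqrt j$ in (13), so that $|\beta|^2\ge x_-$, and take $t=-1/b$ in (15). This gives $K(x,x)\le Ck^{3/2}e^{-(x_--x)/b}$, where $b\le\sqrt{\theta/m}$. In both cases, summing over the sites proves the first assertion when $C_0$ is large.

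Now consider the edge regime, with $\theta=n$. Let $h=\lceil\kappa^2m\rceil$, so that $r_1\le h\le k$. By (7), the compression of multiplication by $x$ to the span of $\varphi_{k-h},\dots,\varphi_{k-1}$ is tridiagonal. It differs in norm by at most $h+2hb/s\le4L$ from the tridiagonal Toeplitz matrix with diagonal $a+k$ and off-diagonal $\sqrt n$.

The latter has eigenvalues $a+k+2\sqrt n\cos\frac{\pi i}{h+1}$. These are at least $x_+-\pi^2L$ for $i\le r_1$. So the range of $K$ contains $r_1$ orthonormal vectors $e_i$ with $\sum_xx\,e_i(x)^2\ge x_+-14L$. With $x_0=x_+-29L$, we obtain
$$\sum_x(x-x_0)_+K(x,x)\ge\sum_i\sum_x(x-x_0)\,e_i(x)^2\ge15Lr_1.$$
By (16), the sites $x\ge w_+$ contribute at most 1 to the left side. On $V$ we have $x-x_0\le30L$. Thus $\mathbb E_n|X\cap V|\ge r_1/2-1$. Since $r\le r_1/4$, Chernoff's bound for sums of independent Bernoulli variables gives the second assertion. ∎

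### A.3 Proof of Lemma 9

The hypothesis on $I$ allows us to assume that $n$ is large. Let $\mathcal B=\{x:|x-a-k|\le1.8\sqrt n\}$, which contains $I$. Put $\mathbf w(x)=(\varphi_k(x),\varphi_{k-1}(x))^T$ and $q=\sqrt{x+1}$. By (7),
$$\mathbf w(x+1)=A_x\mathbf w(x),\qquad A_x=\frac1{bq}\begin{pmatrix}a&bs\\-bs&q^2-k\end{pmatrix},\qquad\det A_x=1.$$
For any vector $\mathbf w=(w_1,w_2)^T$, we have $\det(\mathbf w,A_x\mathbf w)=-(s/q)\,\mathcal E_x(\mathbf w)$, where
$$\mathcal E_x(\mathbf w)=w_1^2+w_2^2-\frac{x+1-a-k}{\sqrt n}\,w_1w_2.$$
Since $\det A_x=1$, the matrix $A_x$ preserves $\mathcal E_x$.

*The length of $\mathbf w$.* On $\mathcal B$ we have $\mathcal E_x(\mathbf w)\asymp|\mathbf w|^2$, and $\mathcal E_{x+1}/\mathcal E_x=1+O(n^{-1/2})$. Hence the numbers $|\mathbf w(x)|^2$, $x\in\mathcal B$, are all comparable. By (7), the probability distribution $\varphi_k^2$ has mean $a+k$ and variance $a(2k+1)\le3n$. Chebyshev's inequality gives it mass at least $0.07$ on $\mathcal B$. Since $\sum_x|\mathbf w(x)|^2=2$, it follows that $|\mathbf w(x)|^2\asymp n^{-1/2}$ on $\mathcal B$. By (2),
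$$|K(x,y)|\asymp\frac{|\sin\angle(\mathbf w(x),\mathbf w(y))|}{|x-y|}\qquad(x\ne y\text{ in }\mathcal B).$$

*The direction of $\mathbf w$.* On $\mathcal B$ we have $q^2\asymp a+k$, so $s/q\asymp1/\rho$. At each step, $\mathbf w$ therefore turns clockwise through an angle whose sine is $\asymp1/\rho$. For large $\rho$ we have $A_x=1+O(1/\rho)$, so the angle itself is $\asymp1/\rho$. This gives absolute constants $c_2,C_2$ with the following properties inside $\mathcal B$.

(i) If $1\le y-x\le h_0:=\lceil c_2\rho\rceil$, then $|K(x,y)|\ge c/\rho$.

(ii) Let $x$ be fixed. In each interval of at least $C_2\rho$ sites not containing $x$, a proportion at least $c$ of the sites $y$ satisfy $|K(x,y)|\ge c/|x-y|$.

For large $\rho$, both follow from the steady rotation. For bounded $\rho$, (i) involves only one step, and in (ii) one of any two consecutive sites qualifies.

*Conclusion.* If $|t|\le1/(2C_2\rho)$, sum over $x$ in the left half of $I$ and over $1/|t|\le y-x\le2/|t|$. By (ii), each $x$ contributes at least $c|t|$ to $[K_{II}]_t^2$. Otherwise use (i) and the elementary bound
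$$\sum_{h=1}^{h_0}|e^{ith}-1|^2\ge c\,h_0\min(1,t^2h_0^2)\qquad(|t|\le\pi).$$
Each $x$ in the left half of $I$ then contributes at least $c/\rho$. ∎

## B Computing the Charlier kernel

### B.1 Evaluation at one site

**Lemma B.1.** *Let $j\le k$, $0\le x\le\nu^{O(1)}$ and $P\ge\log_2\nu$. Then $\varphi_j(x)$ can be computed within $2^{-P}$ in time polynomial in $P$ and the bit length of $\theta$.*

*Proof.* Exponentials, logarithms and logarithms of factorials can be evaluated in time polynomial in the precision and the bit length of the argument [7, Chapter 4]. This settles the case $j=0$.

For $j\ge1$, take $\varrho=\sqrt j$ in (13). Then $\varphi_j(x)=\frac1{2\pi i}\oint_{|\zeta|=1}f(\zeta)\,d\zeta$, where $f$ is an explicit constant times $e^{-b\sqrt j\zeta}(b+\sqrt j\zeta)^x\zeta^{-j-1}$. By (14), $|f|\le2\nu$ on the circle. The logarithmic derivative has the form
$$h(\zeta)=\frac{f'(\zeta)}{f(\zeta)}=-b\sqrt j\,\frac{(\zeta-z_1)(\zeta-z_2)}{\zeta(\zeta-z_3)}.$$

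Bisect the circle repeatedly. Keep an arc of length $l$ once its midpoint $\zeta_0$ is at distance at least $8l$ from $0,z_1,z_2,z_3$. A test accurate within a constant factor suffices. Discard the arcs that remain when $l\le2^{-3P}$. Only $O(1)$ arcs are split at each level. So $O(P)$ arcs are kept, and the discarded ones contribute $O(\nu2^{-3P})$.

For a kept arc, $|h|\asymp H:=|h(\zeta_0)|$ on the disc of radius $4l$ around $\zeta_0$. Let $C_3$ be a large constant.

If $lH\le C_3P$, then $|f|\le e^{O(P)}$ on this disc. A Taylor polynomial of degree $O(P)$ approximates $f$ on the arc within $2^{-3P}$. We compute it from $f'=hf$ and integrate it.

If $lH>C_3P$, we integrate by parts. Put $q_0=1/h$ and $q_{i+1}=-q_i'/h$. Then
$$\Big(f\sum_{i\le3P}q_i\Big)'=f\,(1+q_{3P}').$$
Apply Cauchy's estimate on nested discs, shrinking the radius by $l/(3P+1)$ each time. On the arc this gives $|q_{3P}'|\le(CP/(lH))^{3P+1}\le2^{-3P}$. The integral is thus given, within $O(\nu2^{-3P})$, by the values of $f\sum q_i$ at the two endpoints.

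In both cases we evaluate $f$ at $O(1)$ points through its logarithm, and perform $O(P)$ operations on power series truncated at order $O(P)$. Each operation multiplies errors by at most $2^{P^{O(1)}}$, so $P^{O(1)}$ bits suffice. The total error is $O(P\nu2^{-3P})\le2^{-P}$. ∎

### B.2 Proof of Proposition 7

**Interpolation.** There is nothing to prove if $\ell=1$, so let $\ell>1$. Consider the region
$$\operatorname{Re}z\ge\min V-5\ell,\qquad|\operatorname{Im}z|\le5\ell.$$
In it we have $\operatorname{Re}z\ge x_+/2$. In the edge regime this follows from $x_+\ge4\sqrt n$ and the smallness of $c_0$. In the full regime it follows from $x_+\ge\rho\sqrt n\ge C_1p\sqrt n$.

Apply Lemma A.1 with $\delta=1/(\kappa^2m)$. Then
$$m\delta^3=O(1),\qquad t\asymp1/L,\qquad\ell^2=O(\delta m\rho^2),\qquad\ell^2=O(x_+).$$
Therefore $|\Phi_j|\le e^{O(p)}$ throughout the region, for all $j\le k$.

Use Hermite's remainder formula on a circle of radius $4\ell$ centred in a cell. It shows that interpolation at $D$ nodes of the cell has error at most $e^{O(p)}3^{-D}$ on that cell. Since $K=\sum_{j<k}\varphi_j\varphi_j^T$, taking $D=O(P+p)$ gives the first condition of compressibility.

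**Values at the nodes.** Lemma B.1 provides $u$ and $v$. For the diagonal, multiply the first relation of (7) by $\varphi_j(x+1)$ and the second by $\varphi_j(x)$. Subtract, and sum over $j<k$. The sum telescopes to a formula for $K(x,x)-K(x+1,x+1)$, and hence
$$K(x,x)=\sum_{y\ge x}\sqrt{\frac k{y+1}}\;\varphi_{k-1}(y)\,\varphi_k(y+1).$$
By (16), we may truncate this sum at $x_++O(P+p)\rho m^{1/3}$. The sites from $\min V$ to this point are covered by $\widetilde O(\mathcal C)$ intervals of length $\ell$.

If $\ell=1$, we sum directly. Otherwise the summand has a holomorphic extension bounded by $e^{O(p)}$ within distance $4\ell$ of each interval. We replace it there by an interpolating polynomial of degree $O(P+p)$, computed by Lemma B.1, and sum this polynomial in closed form. One pass from right to left gives $K(x,x)$ at all nodes, within $2^{-P}$, in time $\widetilde O(\mathcal C)$. ∎
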